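\documentclass{amsart}
\def\d{\delta}
\def\cO{\mathcal O}
\def\bZ{\mathbb Z}
\def\bC{\mathbb C}
\def\gl{\mathfrak{gl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Galois groups and reduction mod $p$]{Arithmetic differential equations on $GL_n$:\\ Galois groups and reduction mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Dupuy attached $\d$-Galois groups to the solutions of the arithmetic differential equation $\d u=\alpha\cdot u^{(p)}$ and described these groups for generic $u$. We give a short elementary proof of their theorem, based on the fact that the groups embed in $GL_n({\mathbb F}_p^a)$ by reduction mod $p$. The proof shows that for every $u$, generic or not, the $\d$-Galois group has a diagonalizable normal subgroup of index at most $25^{n^2}$.
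\end{abstract}
\maketitle

\section{Introduction, definitions, and main results}

In Buium's theory of arithmetic differential equations \cite{char} the part of the derivative is played by a Fermat quotient operator $\d$; a survey is given in \cite{survey}. Linear equations in this setting were introduced by Buium and Dupuy \cite{BD2}, who went on to develop an analogue of Picard--Vessiot theory for them \cite{BD}. Their main theorem \cite[Theorem 1.6]{BD} has two assertions. For a solution outside a Zariski closed set, the Galois group has a diagonalizable normal subgroup of finite index. For a solution outside a set of the first category, and over a suitable base ring, the Galois group consists of all monomial matrices of roots of unity.

The aim of this note is to prove that theorem without algebraic geometry, algebraic groups, or arithmetic jet spaces. In the process the exceptional Zariski closed set disappears. For completeness we include brief proofs of the other two theorems of \cite{BD}. No result of \cite{BD} is assumed, and references to it follow the numbering of the arXiv version.

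\subsection{Main definitions}
Let $p$ be an odd prime, $k={\mathbb F}_p^a$ an algebraic closure of ${\mathbb F}_p$, $R=W(k)$ its ring of Witt vectors, $K=R[1/p]$, and $K^a$ an algebraic closure of $K$. Write $\phi$ for the Frobenius automorphism of $R$ and of $K$, and put $\d a=(\phi(a)-a^p)/p$. The set $R^{\d}=\{a\in R;\ \d a=0\}$ is made up of $0$ and the roots of unity in $R$. For a matrix $u$, the matrices $\phi(u)$, $\d u$, $u^{(p)}$ are obtained by applying $\phi$, $\d$, and the $p$-th power to each entry. If $u\in GL_n(R)$ then $u^{(p)}\in GL_n(R)$, since $u^{(p)}\equiv\phi(u)$ mod $p$.

A {\it $\d$-subring} of $R$ is a subring stable under $\d$. A {\it valuation subring} is one of the form $R\cap F$ with $F$ a subfield of $K$; it is a $\d$-subring if $\phi(F)\subset F$.

Let $x$ be an $n\times n$ matrix of indeterminates, let $\Delta(x)$ be an $n\times n$ matrix over the $p$-adic completion of $R[x,\det(x)^{-1}]$, and put $\Phi(x)=x^{(p)}+p\Delta(x)$. For $\alpha\in\gl_n(R)$ we always write $\epsilon=1+p\alpha$. The {\it $\Delta$-linear equation} with unknown $u\in GL_n(R)$ is $\d u=\alpha\Phi(u)+\Delta(u)$, or equivalently
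\begin{equation}\label{eq}
\phi(u)=\epsilon\cdot\Phi(u).
\end{equation}
The main theorem concerns $\Delta=0$. The equation is then $\d u=\alpha u^{(p)}$, that is,
\begin{equation}\label{eq0}
\phi(u)=\epsilon\cdot u^{(p)}.
\end{equation}

Let $u$ solve \eqref{eq} and let $\cO$ be a $\d$-subring containing the entries of $\alpha$. Let $\cO\{u\}\subset R$ be the $\cO$-algebra generated by the entries of $u,\d u,\d^2u,\dots$. The {\it $\d$-Galois group} $G_{u/\cO}$ is the group of all $c\in GL_n(\cO)$ such that $\sigma(u)=uc$ for some $\cO$-algebra automorphism $\sigma$ of $\cO\{u\}$ commuting with $\d$. As $R$ has no $p$-torsion, commuting with $\d$ is the same as commuting with $\phi$.

We write $N^{\d}\subset GL_n(R)$ for the group of monomial matrices whose non-zero entries are roots of unity, and $T^{\d}$ for its diagonal subgroup. A subgroup of $GL_n(K^a)$ is {\it diagonalizable} if one of its conjugates consists of diagonal matrices. A group is {\it locally finite} if its finitely generated subgroups are finite.

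The following terminology is not needed for the main theorem. Let $q$ be one of the matrices
$$\begin{pmatrix}0&1_r\\-1_r&0\end{pmatrix},\qquad
\begin{pmatrix}0&1_r\\1_r&0\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&0&1_r\\0&1_r&0\end{pmatrix},$$
and let $SO(q)=\{v\in SL_n(R);\ v^tqv=q\}$. We say $\Delta$ is {\it of classical type} if $\Phi(x)=x^{(p)}\Lambda(x)$ with $\Lambda=M^{1/m}$, where
$$\begin{array}{lll}
m=1,& M(x)=1 & (\text{type } GL_n),\\[2pt]
m=n,& M(x)=\det(x)^p\det(x^{(p)})^{-1}\cdot 1 & (\text{type } SL_n,\ n \text{ prime to } p),\\[2pt]
m=2,& M(x)=((x^{(p)})^tqx^{(p)})^{-1}(x^tqx)^{(p)} & (\text{type } SO(q)).
\end{array}$$
In each case $M\equiv1$ mod $p$ and $m$ is prime to $p$, and the root is defined by the binomial series.

\subsection{Main results}
The first two statements correspond to Theorems 1.4 and 1.5 of \cite{BD}. The last assertion of each is somewhat stronger than its counterpart there.

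\begin{theorem}\label{solutions}
Let $u_0\in GL_n(R)$ and $\alpha\in\gl_n(R)$.

1) Equation \eqref{eq} has exactly one solution $u\equiv u_0$ mod $p$.

2) If $\Delta,u_0,\alpha$ are defined over a complete valuation subring, so is $u$.

3) If $\Delta$ is of type $SL_n$ and $u_0,\epsilon\in SL_n(R)$, then $u\in SL_n(R)$.

4) If $\Delta$ is of type $SO(q)$ and $u_0,\epsilon\in SO(q)$, then $u\in SO(q)$.

5) Let $\Delta$ be of classical type and let $u_0,\alpha$ be defined over a valuation $\d$-subring $\cO$ with finite residue field. Then $u$ is defined over a $\d$-subring whose fraction field is a finite extension of that of $\cO$.
\end{theorem}

\begin{theorem}\label{classical}
Let $u$ solve \eqref{eq}, let $\cO$ be a $\d$-subring with $\alpha\in\gl_n(\cO)$, and let $c\in G_{u/\cO}$.

1) If $\Delta$ is of type $SL_n$, then $\d(\det c)=0$.

2) If $u\in SO(q)$, then $c\in SO(q)$; in particular $\d(c^tqc)=0$.
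\end{theorem}

Here is the main theorem.

\begin{theorem}\label{main}
Let $\Delta=0$, and for $u\in GL_n(R)$ put $\alpha=\d u\cdot(u^{(p)})^{-1}$.

1) For every $u\in GL_n(R)$ and every $\d$-subring $\cO$ with $\alpha\in\gl_n(\cO)$, the group $G_{u/\cO}$ has a diagonalizable normal subgroup of index at most $25^{n^2}$.

2) Give $X=1+p\,\gl_n(R)$ the $p$-adic metric. For all $u\in X$ outside a set of the first category there is a valuation $\d$-subring $\cO\supset R^{\d}$ with $\alpha\in\gl_n(\cO)$ and $G_{u/\cO}=N^{\d}$.
\end{theorem}

See Propositions \ref{bound} and \ref{generic}. In \cite{BD} assertion 1 is obtained, with no bound stated for the index, for valuation $\d$-subrings $\cO$ and for $u$ outside a Zariski closed set $\Omega$ with $1\notin\Omega$. Thus one may take $\Omega=\emptyset$.

\begin{remark}
The only earlier proof of the generic form of assertion 1 that we know is the original one \cite[Proposition 3.12 and Lemmas 3.13, 3.17, 3.18]{BD}. It places $G_{u/\cO}$ in an auxiliary variety depending on $u$. The case $u=1$ is analyzed by means of Lie algebras, a decomposition indexed by subtori, and a limit in the complex topology. Semicontinuity of fiber dimension, which is the source of $\Omega$, and the structure theory of algebraic groups then complete the argument.

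The argument given here runs as follows. A solution is determined by its residue mod $p$, so $G_{u/\cO}$ embeds in $GL_n(k)$. It is therefore a locally finite linear group in characteristic zero, and such groups have abelian normal subgroups of bounded index. The last fact is the classical theorem of Jordan \cite{Jordan} and Schur \cite{Schur}; we prove it in full in Lemma \ref{JS}.
\end{remark}

\begin{remark}
Several ideas are borrowed. That solutions correspond bijectively to their residues is \cite[Proposition 2.1, Remark 2.4]{BD}, and we use the same iteration. The appearance of torsion groups is anticipated in \cite[Remark 1.8]{BD}. What we add is the use of this bijection to obtain local finiteness, and from it assertion 1.

For assertion 2 we keep the plan of \cite{BD}: Baire category, a count of transcendence degrees, and a comparison of coefficients. The appeal made there to \cite[Remark 1.6]{char} and to completed rings of jets is replaced by a linear substitution, the one in Artin's proof of the algebraic independence of automorphisms \cite[Ch.~VI, \S12]{Lang}.

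The proof of Lemma \ref{JS} follows the method of Bieberbach and Frobenius \cite{Frobenius}. The operator norm version with the constant $25^{n^2}$ appears, for finite groups, in M\"uller's note \cite{Muller}. We end the commutator step by averaging, in place of a decomposition into eigenspaces.
\end{remark}

Section 2 treats Theorem \ref{solutions} and Section 3 treats Theorems \ref{classical} and \ref{main}. The main theorem uses nothing from Section 2 except Proposition \ref{unique}.

\section{Existence, uniqueness, and algebraicity of solutions}

\begin{proposition}\label{unique}
For $u_0\in GL_n(R)$ the ball $B=u_0+p\,\gl_n(R)$ contains exactly one solution of \eqref{eq}. It is the limit of the iterates of $u_0$ under the map $\Theta(v)=\phi^{-1}(\epsilon\Phi(v))$.
\end{proposition}

{\it Proof}. The solutions are the fixed points of $\Theta$. Since $\epsilon\Phi(v)\equiv\phi(v)$ mod $p$, we have $\Theta(B)\subset B$. If $v\equiv w$ mod $p^r$ with $r\geq1$, then $v^{(p)}\equiv w^{(p)}$ and $p\Delta(v)\equiv p\Delta(w)$ mod $p^{r+1}$, so $\Theta(v)\equiv\Theta(w)$ mod $p^{r+1}$. Thus $\Theta$ is a contraction of the complete metric space $B$.
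\qed

\medskip

{\it Proof of Theorem \ref{solutions}}. The proposition gives assertion 1. It also shows that $u$ lies in every closed $\Theta$-stable subset of $GL_n(R)$ containing $u_0$.

For assertion 2, let $\cO$ be the subring in question. By Hensel's lemma its elements are the series $\sum\zeta_ip^i$ with $\zeta_i\in\cO\cap R^{\d}$. As $\phi^{-1}(\zeta_i)$ is a power of $\zeta_i$, we get $\phi^{-1}(\cO)\subset\cO$. Hence the closed set $GL_n(\cO)$ is $\Theta$-stable.

For assertion 3, the definition gives $\det\Phi(v)=\det(v)^p$, so $SL_n(R)$ is $\Theta$-stable.

For assertion 4 we recall an identity from \cite{BD2}. The matrices $P=(v^{(p)})^tqv^{(p)}$ and $Q=(v^tqv)^{(p)}$ are both symmetric or both antisymmetric. So $M=P^{-1}Q$ satisfies $M^tP=PM$, whence $\Lambda^tP=P\Lambda$ and
$$\Phi(v)^tq\Phi(v)=\Lambda^tP\Lambda=P\Lambda^2=Q.$$
As $q^{(p)}=q$, the set $\{v;\ v^tqv=q\}$ is $\Theta$-stable and so contains $u$. Then $\det u=\pm1$, and $\det u\equiv\det u_0$ mod $p$ forces $\det u=1$.

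For assertion 5, let $F$ be the fraction field of $\cO$ and $p^{\nu}$ the order of its residue field. By assertion 2, $u$ is defined over the closure of $\cO$, on which $\phi^{\nu}$ is the identity. So the matrices $w_i=\phi^i(u)$ are indexed by $\bZ/\nu\bZ$, and they satisfy
\begin{equation}\label{cycle}
w_{i+1}=\phi^i(\epsilon)\,w_i^{(p)}\Lambda_i,\qquad \Lambda_i:=\Lambda(w_i).
\end{equation}
Their entries generate a $\phi$-stable field $L$ over $F$, which contains the entries of $\Lambda_i$ by \eqref{cycle}. We claim that $L/F$ is finite, so that $R\cap L$ is the required ring.

Otherwise, the characteristic being zero, there is a non-zero $F$-derivation $D$ of $L$. Scale it by a power of $p$ so that the matrices $Dw_i$ have entries in $R$, not all in $pR$. Then $D(f(w_i)^p)\in pR$ for every integer polynomial $f$, so $D(w_i^{(p)})$ and $D(M(w_i))$ are divisible by $p$. Since $\Lambda_i\equiv1$ mod $p$ and $m$ is prime to $p$, the matrix
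$$D(M(w_i))=\sum_{j=0}^{m-1}\Lambda_i^j\,(D\Lambda_i)\,\Lambda_i^{m-1-j}$$
has the same $p$-adic valuation as $D\Lambda_i$. Hence $p$ divides $D\Lambda_i$ too. By \eqref{cycle} it divides every $Dw_{i+1}$, a contradiction.
\qed

\section{The $\d$-Galois groups}

{\it Proof of Theorem \ref{classical}}. Let $\sigma$ be the automorphism with $\sigma(u)=uc$. In case 1, taking determinants in \eqref{eq} gives $\phi(\det u)=\det\epsilon\cdot(\det u)^p$. Apply $\sigma$ and divide by this equality to get $\phi(\det c)=(\det c)^p$. In case 2, apply $\sigma$ to $u^tqu=q$ and $\det u=1$ to get $c^tqc=q$ and $\det c=1$; finally, $\d q=0$.
\qed

\medskip

We turn to Theorem \ref{main} and assume $\Delta=0$. With $\alpha=\d u\cdot(u^{(p)})^{-1}$ the matrix $u$ solves \eqref{eq0}, and $\cO\{u\}=\cO[u]$ whenever $\cO$ is a $\d$-subring with $\alpha\in\gl_n(\cO)$. We begin with the generic case.

\begin{proposition}\label{generic}
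Let $E={\mathbb Q}(R^{\d})$. For $u\in X$ let $F$ be the field generated over $E$ by the entries of $\epsilon,\phi(\epsilon),\phi^2(\epsilon),\dots$, and put $\cO=R\cap F$. Then $G_{u/\cO}=N^{\d}$ for all $u\in X$ outside a set of the first category.
\end{proposition}

Since $\phi(F)\subset F$, this $\cO$ is a valuation $\d$-subring. It contains $R^{\d}$ and the entries of $\alpha$, so the proposition gives assertion 2 of Theorem \ref{main}.

\begin{lemma}\label{dense}
Let $f$ be a non-zero polynomial over $K$ in the entries of $s+1$ matrices of size $n\times n$. Then the closed set
$$Z_f=\{u\in X;\ f(u,\phi(u),\dots,\phi^s(u))=0\}$$
has empty interior.
\end{lemma}

{\it Proof}. Suppose $Z_f$ contains a ball $b+p^r\gl_n(R)$. Take $\theta\in R$ whose residue has degree greater than $s$ over ${\mathbb F}_p$, so that $\theta,\phi(\theta),\dots,\phi^s(\theta)$ are distinct. For $t_0,\dots,t_s\in\gl_n(\bZ)$ the matrix $u=b+p^r\sum_j\theta^jt_j$ lies in the ball, and
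$$\phi^i(u)=\phi^i(b)+p^r\sum_{j=0}^s\phi^i(\theta)^j\,t_j\qquad(0\leq i\leq s).$$
The right-hand sides define an affine change of variables over $K$, which is invertible by Vandermonde's determinant. It turns $f$ into a non-zero polynomial vanishing at all integer points, which is absurd.
\qed

\medskip

{\it Proof of Proposition \ref{generic}}. The field $E$ is countable. By Lemma \ref{dense} the union of the sets $Z_f$, over all $s$ and all $f\neq0$ with coefficients in $E$, is of the first category. Take $u$ outside it. By \eqref{eq0}, for each $s\geq1$,
$$E(u,\phi(u),\dots,\phi^s(u))=E(u,\epsilon,\dots,\phi^{s-1}(\epsilon)).$$
The left side has transcendence degree $(s+1)n^2$ over $E$, so the $(s+1)n^2$ generators on the right are algebraically independent. Hence the entries of $u$ are algebraically independent over $F$, and $\cO[u]$ is a polynomial ring over $\cO$.

Every $c\in GL_n(\cO)$ therefore defines an $\cO$-algebra automorphism $\sigma$ with $\sigma(u)=uc$. It commutes with $\phi$ exactly when $\sigma(\phi(u))=\epsilon(uc)^{(p)}$ equals $\phi(\sigma(u))=\epsilon u^{(p)}\phi(c)$, that is, when
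$$\Big(\sum_ju_{ij}c_{jl}\Big)^p=\sum_ju_{ij}^p\,\phi(c_{jl})\qquad\text{for all }i,l.$$
For $j\neq h$ the coefficient of $u_{ij}^{p-1}u_{ih}$ is $p\,c_{jl}^{p-1}c_{hl}$ on the left and $0$ on the right. So these identities hold if and only if each column of $c$ has a single non-zero entry and $\phi(c)=c^{(p)}$, which means $c\in N^{\d}$. As $N^{\d}\subset GL_n(\cO)$, we obtain $G_{u/\cO}=N^{\d}$.
\qed

\medskip

It remains to bound the group for an arbitrary solution.

\begin{proposition}\label{bound}
Let $u\in GL_n(R)$ solve \eqref{eq0} and let $\cO$ be a $\d$-subring with $\alpha\in\gl_n(\cO)$. Then reduction mod $p$ embeds $G_{u/\cO}$ in $GL_n(k)$, and $G_{u/\cO}$ has a diagonalizable normal subgroup of index at most $25^{n^2}$.
\end{proposition}

\begin{lemma}[Jordan, Schur]\label{JS}
A locally finite group $\Gamma\subset GL_n(\bC)$ has an abelian normal subgroup of index at most $25^{n^2}$.
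\end{lemma}

{\it Proof}. Choose a finite subgroup $H\subset\Gamma$ whose real vector space of invariant Hermitian forms has the least dimension. For $g\in\Gamma$ the finite group $\langle H,g\rangle$ has the same invariant forms. So the average over $H$ of the standard form is $\Gamma$-invariant, and we may assume $\Gamma$ unitary. Let $\|\cdot\|$ be the operator norm, which is unchanged under left or right multiplication by $\Gamma$, and put
$$S=\{a\in\Gamma;\ \|a-1\|<1/2\}.$$

We claim that the elements of $S$ commute. Suppose $a,a'\in S$ do not. Among the elements of the finite group $\langle a,a'\rangle$ that do not commute with $a$, let $b$ be one closest to $1$. Then $b\in S$, and the commutator $c=a^{-1}bab^{-1}$ satisfies
$$\|c-1\|=\|(b-1)(a-1)-(a-1)(b-1)\|\leq2\|a-1\|\,\|b-1\|<\|b-1\|.$$
Hence $c$ commutes with $a$, and $a^{-1}ba=cb$ gives $a^{-j}ba^j=c^jb$ for all $j\geq0$. Let $e$ be the order of $c$ and put
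$$y=\frac1e\sum_{j=0}^{e-1}c^jb.$$
As an average of conjugates of $b$, the matrix $y$ satisfies $\|y-1\|<1/2$, so it is invertible. But $cy=y$. Thus $c=1$, contrary to the choice of $b$.

Since $S$ is stable under conjugation, it generates an abelian normal subgroup $A$. Elements $g,h$ in different cosets of $A$ satisfy $\|g-h\|=\|h^{-1}g-1\|\geq1/2$. So the open balls of radius $1/4$ about coset representatives are disjoint. They lie in the ball of radius $5/4$ about $0$ in $\gl_n(\bC)\simeq{\mathbb R}^{2n^2}$, and comparing volumes gives $[\Gamma:A]\leq5^{2n^2}$.
\qed

\medskip

{\it Proof of Proposition \ref{bound}}. Let $c\in G_{u/\cO}$, with $\sigma(u)=uc$. Applying $\sigma$ to \eqref{eq0} shows that $uc$ solves the same equation as $u$. If $c\equiv1$ mod $p$, then $uc=u$ by Proposition \ref{unique}, so $c=1$. Thus the reduction homomorphism $G_{u/\cO}\to GL_n(k)$ is injective.

The group $GL_n(k)$ is the increasing union of the finite groups $GL_n({\mathbb F}_{p^{r!}})$, so $G_{u/\cO}$ is countable and locally finite. The entries of its elements generate a countable subfield of $K$, which can be embedded in $\bC$. Lemma \ref{JS} now provides an abelian normal subgroup $A$ of index at most $25^{n^2}$. The elements of $A$ are commuting matrices of finite order in characteristic zero, so they are simultaneously diagonalizable over $K^a$.
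\qed

\medskip

This completes the proof of Theorem \ref{main}. We close with two consequences of the last argument.

\begin{remark}
Proposition \ref{bound} holds for the solutions of \eqref{eq} whenever $\Delta$ is of classical type. One only has to check that $uc=\sigma(u)$ is again a solution, and this is done as in the proof of \cite[Proposition 3.1]{BD}. Extend $\sigma$ to the fraction field of $\cO\{u\}$ and apply it to $\Lambda(u)=(\epsilon u^{(p)})^{-1}\phi(u)$. The result $(\epsilon(uc)^{(p)})^{-1}\phi(uc)$ is congruent to $1$ mod $p$ and has $m$-th power $M(uc)$. The $m$-th power map is injective on $1+p\,\gl_n(R)$, so the result is $\Lambda(uc)$, as required.
\end{remark}

\begin{remark}
Buium and Dupuy show that $G_{u/\cO}$ need not consist of monomial matrices \cite[Example 3.7]{BD}, and they suggest in their introduction that a weaker statement of this kind might always hold. Here is one: {\it $G_{u/\cO}$ has a normal subgroup of index at most $(2n)^n25^{n^2}$ which is conjugate in $GL_n(R)$ to a subgroup of $T^{\d}$.}

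To see this, write the group $A$ above as $A_p\times A'$, with $A_p$ its $p$-primary part and $A'$ its prime-to-$p$ part. Then $A'$ is normal in $G_{u/\cO}$. A root of unity of order $p^e>1$ has degree $(p-1)p^{e-1}$ over $K$, so it can be an eigenvalue of an element of $A_p$ only if $p^e\leq2n$. As $A_p$ is diagonalizable, $|A_p|\leq(2n)^n$. If $a\in A'$ has order $d$, the projectors $d^{-1}\sum_{j=0}^{d-1}\zeta^{-j}a^j$ with $\zeta^d=1$ have entries in $R$. They split $R^n$ into free $A'$-stable eigenmodules of $a$. By induction on the rank, $R^n$ has a basis of common eigenvectors of $A'$, with eigenvalues in $R^{\d}$.
\end{remark}

\end{document}
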